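\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bs}{\mathbb{S}}

\begin{document}

\title{Preserving positivity on trees: a proof by comparing quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillot, Khare, and Rajaratnam [Trans.~Amer.~Math.~Soc.~368] showed that the
entrywise maps preserving positive semidefiniteness of nonnegative matrices
with zeros according to a tree are the superadditive, multiplicatively
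midconvex functions. We give a short, self-contained proof that needs no
induction on the tree, no Schur complements, and no continuity. Such a
function has the form $xg(x)$ with $g$ nondecreasing and multiplicatively
midconvex, and positivity then follows from a termwise comparison of two
quadratic forms. The argument applies unchanged to all bipartite graphs. We
also give short proofs of the two companion theorems of the same paper, the
second in a stronger form.
\end{abstract}
\maketitle

\section{Introduction and main results}

By theorems of Schoenberg \cite{Schoenberg} and Rudin \cite{Rudin}, a function
on $(-1,1)$ that preserves positive semidefiniteness when applied entrywise to
matrices of every size is a power series with nonnegative coefficients. Many
more functions qualify if the matrices have prescribed zeros, as covariance
matrices often do. Guillot, Khare, and Rajaratnam \cite{GKR-sparse} determined
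all of them when the zeros are prescribed by a tree. The purpose of this paper
is to give a simpler proof of their theorem.

To state it, let $G=(V,E)$ be a graph on $V=\{1,\dots,n\}$ and let
$I\subset\R$. Write $\bs_G(I)$ for the set of symmetric $n\times n$ matrices
$A=(a_{ij})$ with entries in $I$ such that $a_{ij}=0$ whenever $i\neq j$ and
$(i,j)\notin E$. Write $\bp_G(I)$ for the positive semidefinite members of
this set, and $\bp_G:=\bp_G(\R)$. For $f:I\to\R$, put
\[
(f_G[A])_{ij}:=\begin{cases} f(a_{ij}) & \text{if } i=j \text{ or } (i,j)\in E,\\
0 & \text{otherwise.}\end{cases}
\]
We say that $f$ \emph{preserves positivity on $\bp_G(I)$} if
$f_G[A]\in\bp_G$ for all $A\in\bp_G(I)$. A nonnegative function $f$ on an
interval $I\subset[0,\infty)$ is \emph{multiplicatively midconvex} if
\begin{equation}\label{Emid}
f(\sqrt{xy})^2\leq f(x)f(y)\qquad (x,y\in I),
\end{equation}
and \emph{superadditive} if
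\begin{equation}\label{Esuper}
f(x+y)\geq f(x)+f(y)\qquad (x,y,x+y\in I).
\end{equation}

The equivalence of (1)--(4) below is the main theorem of
\cite[Theorem A]{GKR-sparse}. Assertions (5) and (6) are the two stages of our
proof; we have not found them in the literature.

\begin{utheorem}\label{thmA}
Let $0<R\leq\infty$, $I=[0,R)$, and $f:I\to[0,\infty)$. For any tree $G$ on
three or more vertices, the following assertions are equivalent.
\begin{enumerate}
\item $f$ preserves positivity on $\bp_G(I)$.
\item $f$ preserves positivity on $\bp_T(I)$ for every tree $T$.
\item $f$ preserves positivity on $\bp_{A_3}(I)$, where $A_3$ is the path on
three vertices.
\item $f$ is multiplicatively midconvex and superadditive.
\item $f(x)=xg(x)$ on $I$ for some nondecreasing, multiplicatively midconvex
$g:I\to[0,\infty)$.
\item $f$ preserves positivity on $\bp_H(I)$ for every bipartite graph $H$.
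\end{enumerate}
\end{utheorem}

The substance of the theorem is that (4) implies (2). Earlier proofs take the
tree apart and apply superadditivity to a matrix at each step. We use
superadditivity once, to bound $f(x)/x$, and obtain (5). Then, given $A$ and a
vector $\beta$, we write down a vector $\gamma$ for which
\[
\beta^T f_H[A]\beta\ \geq\ \gamma^TA\gamma\ \geq\ 0,
\]
the first inequality holding term by term. Beyond the definition of positive
semidefiniteness, the only matrix theory involved is that $2\times2$ principal
minors are nonnegative.

Two further theorems accompany Theorem \ref{thmA} in \cite{GKR-sparse}, and we
prove these as well. The first, \cite[Theorem B]{GKR-sparse}, shows how far
the preservers for trees can be from absolutely monotonic.

\begin{utheorem}\label{thmB}
Some entire function $f(z)=\sum_{k\geq0}a_kz^k$, with all $a_k\in[-1,1]$ and
with arbitrarily long runs of negative coefficients, preserves positivity on
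$\bp_T([0,\infty))$ for every tree $T$. In particular, a preserver for a family
of graphs of unbounded degree need not be absolutely monotonic.
\end{utheorem}

The second, \cite[Theorem C]{GKR-sparse}, says that $f$ is analytic and
absolutely monotonic if it satisfies condition \eqref{Estrong} below for a
family of graphs of unbounded degree. It is contained in the following
statement, which assumes less and concludes more.

\begin{utheorem}\label{thmC}
Let $0<R\leq\infty$, $I=[0,R)$, and $f:I\to\R$. Suppose that for one graph $G$
having a vertex of degree at least $2$,
\begin{equation}\label{Estrong}
\beta^TM\beta\geq0\quad\Longrightarrow\quad\beta^Tf_G[M]\beta\geq0
\qquad (M\in\bs_G(I),\ \beta\in\R^{|G|}).
\end{equation}
Then $f(x)=c_0+c_1x$ on $I$ for some $c_0,c_1\geq0$.
\end{utheorem}

Section \ref{S2} describes the earlier proofs and the ideas we share with
other work. Section \ref{S3} contains the whole proof of Theorem \ref{thmA}.
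Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{S4} and
\ref{S5}.\medskip

\noindent\emph{Notation:} Graphs are finite and simple, and $|G|$ is the number
of vertices of $G$. The standard basis vectors are $e_1,e_2,\dots$. The edges
of $A_3$ are $(1,2)$ and $(1,3)$.

\section{Literature review}\label{S2}

The results recalled here are for comparison only; our proofs use none of
them. Condition \eqref{Emid} comes from the case of a single edge.

\begin{theorem}[Vasudeva {\cite[Theorem 2]{Vasudeva}}]\label{Tvas}
A function $f:(0,\infty)\to\R$ preserves positive semidefiniteness of
$2\times2$ matrices with positive entries if and only if it is nonnegative,
nondecreasing, and multiplicatively midconvex.
\end{theorem}

Thus Theorem \ref{thmA}(5) says that the preservers for trees are $x$ times the
preservers for an edge. Complete graphs of any fixed size were recently
treated, for positive entries, by Bouthat and Guillot \cite{BG-finite}.

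The original proof of Theorem \ref{thmA} in \cite{GKR-sparse} starts from a
positivity criterion for matrices supported on a star. It uses a refinement of
Theorem \ref{Tvas}, by which $f$ is either identically zero or positive on
$(0,R)$. It then deletes leaves one at a time, comparing the Schur complements
of $A$ and $f_T[A]$ and treating zero pivots separately. See
\cite[Chapter 7]{Khare} for a textbook account of the subject. The same authors
later gave a second route to sufficiency, through the following gluing
principle.

\begin{theorem}[Guillot, Khare, and Rajaratnam; a case of
{\cite[Theorem 3.2]{GKR-crit}}]
Let $G$ be the union of graphs $G_1,G_2$ with exactly one common vertex. If
$f:\R\to\R$ vanishes at $0$, is superadditive on $[0,\infty)$, and preserves
positivity on $\bp_{G_1}$ and $\bp_{G_2}$, then it preserves positivity on
$\bp_G$.
\end{theorem}

Its proof perturbs the matrix to make it invertible, splits it by a block
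factorization, and removes the perturbation using continuity of $f$, which has
to be established first. Trees then follow by induction.

The work closest to our argument concerns power functions. For connected
bipartite graphs on at least three vertices, the powers $x^\alpha$ preserving
positivity are those with $\alpha\geq1$ \cite[Theorem 4.10]{GKR-crit}. Bouthat
and Guillot \cite[Lemma 2.1]{BG-graphs} split off a factor $x$ from
$x^\alpha$, and handle the other factor by matrix completion and the Schur
product theorem. They also use the fact that, on a bipartite graph, shrinking
the off-diagonal entries of a nonnegative positive semidefinite matrix keeps it
positive semidefinite \cite[Section 2.2]{BG-graphs}. For trees, a statement of
this kind is in Guillot and Rajaratnam \cite{GR}. The change of signs behind it
is a standard device from the theory of Ostrowski's comparison matrices
\cite{Ostrowski}, and it is the one used in \eqref{Egamma} below. What we add
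is that every function satisfying (4) is within reach of this device, because
$f(x)/x$ must be nondecreasing. Superadditivity alone does not force this; see
Bruckner and Ostrow \cite{BO}.

\section{Characterizing the preservers for trees}\label{S3}

Throughout this section $I=[0,R)$. We need one lemma, a multiplicative form of
the familiar fact that a convex function bounded above on a left half-line is
nondecreasing.

\begin{lemma}\label{Lmono}
If $g:I\to[0,\infty)$ is multiplicatively midconvex and bounded on $[0,t]$ for
each $t\in I$, then $g$ is nondecreasing.
\end{lemma}

\begin{proof}
Fix $0<t<R$ and let $m:=\sup_{[0,t]}g<\infty$. For $x\in[0,t]$ we have
$x^2/t\in[0,t]$, so $g(x)^2\leq g(t)\,g(x^2/t)\leq g(t)\,m$. Hence
$m^2\leq g(t)\,m$, and so $m\leq g(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Trees are bipartite, so $(6)\Rightarrow(2)\Rightarrow(1)$. The graph $G$
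contains an induced copy of $A_3$, so padding matrices with zeros and passing
to a principal submatrix gives $(1)\Rightarrow(3)$. Three implications
remain.\medskip

\noindent$\boldsymbol{(3)\Rightarrow(4).}$
We use the test matrices of \cite{GKR-sparse}:
\[
\begin{pmatrix} x&\sqrt{xy}&0\\ \sqrt{xy}&y&0\\ 0&0&0\end{pmatrix},
\qquad
\begin{pmatrix} x+y&x&y\\ x&x&0\\ y&0&y\end{pmatrix}.
\]
Their quadratic forms are $(\sqrt x\,\beta_1+\sqrt y\,\beta_2)^2$ and
$x(\beta_1+\beta_2)^2+y(\beta_1+\beta_3)^2$. So the first lies in
$\bp_{A_3}(I)$ when $x,y\in I$, and the second when also $x+y\in I$. Apply
$f_{A_3}[-]$. The leading $2\times2$ minor of the first image gives
\eqref{Emid}. The quadratic form of the second image at $(1,-1,-1)^T$ equals
$f(x+y)-f(x)-f(y)$, which gives \eqref{Esuper}.\medskip

\noindent$\boldsymbol{(4)\Rightarrow(5).}$
Since $f(0)\geq2f(0)\geq0$, we have $f(0)=0$. Thus $f(x)=xg(x)$, where
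$g(0):=0$ and $g(x):=f(x)/x$ for $x>0$. Dividing \eqref{Emid} by $xy$ shows
that $g$ is multiplicatively midconvex, the case $xy=0$ being trivial. Given
$0<x\leq t<R$, write $t=kx+r$ with $k$ a positive integer and $0\leq r<x$. Then
$kx\geq t/2$, and by \eqref{Esuper},
\[
f(t)\ \geq\ kf(x)+f(r)\ \geq\ kx\,g(x)\ \geq\ \tfrac{t}{2}\,g(x).
\]
So $g$ is bounded on $[0,t]$, and Lemma \ref{Lmono} shows that $g$ is
nondecreasing.\medskip

\noindent$\boldsymbol{(5)\Rightarrow(6).}$
Choose signs $\sigma_i=\pm1$ with $\sigma_i\sigma_j=-1$ for every edge $(i,j)$
of $H$. Given $A\in\bp_H(I)$ and $\beta\in\R^{|H|}$, set
\begin{equation}\label{Egamma}
\gamma_i:=\sigma_i\,|\beta_i|\sqrt{g(a_{ii})}.
\end{equation}
For an edge $(i,j)$ we have $a_{ij}\leq\sqrt{a_{ii}a_{jj}}\in I$. Hence
$g(a_{ij})\leq g(\sqrt{a_{ii}a_{jj}})\leq\sqrt{g(a_{ii})g(a_{jj})}$, and so
\[
g(a_{ij})\beta_i\beta_j\ \geq\ -\sqrt{g(a_{ii})g(a_{jj})}\,|\beta_i\beta_j|
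\ =\ \gamma_i\gamma_j .
\]
On the diagonal, $g(a_{ii})\beta_i^2=\gamma_i^2$. All other entries of $A$
vanish, and $a_{ij}\geq0$ throughout. Therefore
\[
\beta^Tf_H[A]\beta=\sum_{i,j}a_{ij}\,g(a_{ij})\beta_i\beta_j
\ \geq\ \sum_{i,j}a_{ij}\gamma_i\gamma_j=\gamma^TA\gamma\ \geq\ 0.\qedhere
\]
\end{proof}

\begin{corollary}\label{Cbip}
Theorem \ref{thmA} remains true if $G$ is any bipartite graph with a vertex of
degree at least $2$.
\end{corollary}

\begin{proof}
Such a graph contains an induced copy of $A_3$, so
$(6)\Rightarrow(1)\Rightarrow(3)$. The other five assertions do not involve
$G$.
\end{proof}

\section{Fractional powers and negative Taylor coefficients}\label{S4}

A power $x^\alpha$ with $\alpha>0$ satisfies Theorem \ref{thmA}(5) exactly when
$\alpha\geq1$. So Corollary \ref{Cbip} recovers the classification of powers
recalled in Section \ref{S2}.

\begin{remark}
In Theorem \ref{thmA}(6), ``bipartite'' cannot be weakened to
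``triangle-free''. Each power $x^\alpha$ with $1<\alpha<2$ fails to preserve
positivity for some triangle-free graph \cite[Section 4]{BG-graphs}.
\end{remark}

\subsection{Proof of Theorem \ref{thmB}}

As in \cite{GKR-sparse}, we add up shifted polynomials with small negative
middle coefficients, and test them by a second derivative. Here the
polynomials are explicit, and Lemma \ref{Lmono} makes it unnecessary to check
superadditivity or monotonicity.

\begin{proof}[Proof of Theorem \ref{thmB}]
For $N\geq4$, let $\varepsilon:=1/(4N^3)$ and
\[
p_N(x)=\sum_{k=0}^Nc_kx^k:=1+x-\varepsilon\,(x^2+\dots+x^{N-2})+x^{N-1}+x^N .
\]
Since $x^k\leq1+x^N$ for $0\leq k\leq N$ and $x\geq0$, we have $p_N>0$ on
$[0,\infty)$. With $x=e^u$,
\[
p_N(x)^2\,\frac{d^2}{du^2}\log p_N(e^u)=\sum_{i<j}c_ic_j(j-i)^2x^{i+j}.
\]
The pairs $(0,1)$ and $(N-1,N)$ contribute $x+x^{2N-1}$. There are $4(N-3)$
negative terms, each of modulus at most $\varepsilon N^2(x+x^{2N-1})$, so the
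sum is positive. Thus $\log p_N(e^u)$ is convex, and $x^{N^2-1}p_N(x)$ is
multiplicatively midconvex on $[0,\infty)$. It is nondecreasing by Lemma
\ref{Lmono}. Hence $x^{N^2}p_N(x)$ satisfies Theorem \ref{thmA}(5), and so
preserves positivity on $\bp_T([0,\infty))$ for every tree $T$.

Now put
\[
f(z)=\sum_{k\geq0}a_kz^k:=\sum_{N\geq4}\frac{z^{N^2}p_N(z)}{(N^2+N)!}.
\]
The ranges of exponents $[N^2,N^2+N]$ are disjoint. So $|a_k|\leq1/k!$, the
function $f$ is entire, and $a_k<0$ for $N^2+2\leq k\leq N^2+N-2$. Since
$\bp_T$ is a closed convex cone, $f$ preserves positivity on
$\bp_T([0,\infty))$. For the last assertion, take the family of all stars.
\end{proof}

\section{Quadratic forms of matrices according to a graph}\label{S5}

The proof of \cite[Theorem C]{GKR-sparse} shows that the derivatives of $f$ are
nonnegative, by means of Vandermonde constructions, Taylor expansions, and
mollification. These can be avoided, because \eqref{Estrong} makes $f$ both
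midconvex and midconcave.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let vertex $1$ be adjacent to vertices $2$ and $3$. Taking $\beta=e_1$ shows
that $f\geq0$. Taking $\beta=e_1-e_2$, with $m_{11}=x$, $m_{22}=y$, and
$m_{12}=m_{21}=z$ arbitrary in $I$, shows that
\begin{equation}\label{Econvex}
x+y\geq2z\quad\Longrightarrow\quad f(x)+f(y)\geq2f(z).
\end{equation}
The case $x=y$ says that $f$ is nondecreasing.

Let $J$ be the sum of the identity matrix and the adjacency matrix of $G$. Put
$\beta:=e_1-s(e_2+e_3)$, where $s:=1/2$ if $(2,3)$ is an edge and
$s:=1-1/\sqrt2$ otherwise. In these two cases $\beta^TJ\beta$ equals
$1-4s+4s^2$ and $1-4s+2s^2$ respectively, so it is zero. Given $x,y\in I$, let
$z:=(x+y)/2$. Form $M$ from $zJ$ by changing the entries $(1,2),(2,1)$ to $x$
and the entries $(1,3),(3,1)$ to $y$. Then
\[
\beta^TM\beta=-2s(x+y-2z)=0,\qquad
\beta^Tf_G[M]\beta=-2s\bigl(f(x)+f(y)-2f(z)\bigr).
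\]
By \eqref{Estrong} and \eqref{Econvex}, $f(x)+f(y)=2f((x+y)/2)$ for all
$x,y\in I$. For each $t\in I$ it follows that
$f(\lambda t)=(1-\lambda)f(0)+\lambda f(t)$ for all dyadic $\lambda\in[0,1]$,
and then for all $\lambda\in[0,1]$ by monotonicity. So $f$ is affine. Its
coefficients are nonnegative because $f$ is nonnegative and nondecreasing.
\end{proof}

\end{document}
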